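\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ib}{ib}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Rational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational wave is a rational function annihilated by a homogeneous ideal of differential operators with constant coefficients. All such functions are sums of plane waves precisely when the characteristic variety of the ideal contains no line. We characterize, for every ideal, the hypersurfaces along which a rational wave can have a pole. For Gel'fand's system on a space of matrices, which includes the wave equation in four variables, these are the Chow hypersurfaces, and every rational solution is a finite sum of residues.
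\end{abstract}

\maketitle

\section{Introduction}

A {\it rational wave} is a rational function $f$ on $V=\C^n$ which satisfies a system of differential equations of the form
\begin{equation}\label{system}
P(\partial_1,\dots,\partial_n)\,f \ =\ 0 \qquad \hbox{for all}\ \ P\in I .
\end{equation}
Here $I$ is a proper homogeneous ideal in $\C[\partial_1,\dots,\partial_n]$. Its zero set $X\subset\PP(V^*)$ is the {\it characteristic variety} of the system. The smooth solutions of (\ref{system}) are described by the principle of Ehrenpreis and Palamodov, see \cite{ahs}, but that description does not reveal which of them are rational.

The binomial residues of Cattani, Dickenstein and Sturmfels \cite{cds} are rational waves. In their work $I$ is a toric ideal of Lawrence type, and Euler operators are added to make the solution space finite-dimensional. They show that the denominators are built from resultants, and that residues span the rational solutions modulo unstable ones. Two questions lie behind \cite{cds} and its companion \cite{rhf}: which polynomials are denominators of rational solutions, and do all rational solutions come from residues? We study these questions with no toric hypothesis and no Euler operators.

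A solution of the form $p/\ell^m$, where $p$ is a polynomial, $\ell$ is a polynomial of degree one and $m\geq0$, will be called a {\it plane wave}. Our main result tells when nothing else occurs.

\begin{theorem}\label{main}
Every rational solution of (\ref{system}) is a finite sum of plane waves if and only if $X$ contains no line.
\end{theorem}

We next attach a projective variety to each irreducible hypersurface $Y=\{q=0\}$ in $V$. The singular support of the intersection complex $\IC_Y$ is a union of conormal varieties of irreducible subvarieties of $Y$. We call these subvarieties the {\it characteristic strata} of $Y$, and we write $\Sigma(Y)\subset\PP(V^*)$ for the closure of the set of all their conormal directions. The symbol $\ib_j$ denotes the $j$-th intersection cohomology Betti number.

\begin{theorem}\label{criterion}
Let $q$ be an irreducible homogeneous polynomial and $Y=\{q=0\}$. The following are equivalent:
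\begin{itemize}
\item[(a)] some rational solution of (\ref{system}) has a pole along $Y$;
\item[(b)] some solution has denominator $q^m$, in lowest terms, with $m>0$;
\item[(c)] $\Sigma(Y)\subseteq X$.
\end{itemize}
Let $n\geq3$, let $Z\subset\PP(V)$ be the projective hypersurface defined by $q$, and let $H$ be a general hyperplane. Then these conditions hold for some $I\neq0$ if and only if $\,\ib_{n-3}(Z\cap H)=\ib_{n-3}(Z)$.
\end{theorem}

The homogeneity of $q$ is no restriction. In general one applies the theorem to the homogenization of $q$, regarding (\ref{system}) as a system in $n+1$ variables; see \S 2.

Our third result lists all rational waves for the Segre variety. Let $k,l\geq2$, and let $x=(x_{ij})$ be a $k\times l$-matrix with rows $x_1,\dots,x_k$. {\it Gel'fand's system} \cite{gel} is the ideal $J$ generated by the operators
\begin{equation}\label{gelfand}
\partial_{ij}\,\partial_{i'j'}\ -\ \partial_{ij'}\,\partial_{i'j}.
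\end{equation}
For $k=2$ this is the toric ideal in the first example of \cite{cds}. We identify $x$ with the subspace $\Lambda_x=\{(t,tx):t\in\C^k\}$ of $E=\C^k\oplus\C^l$. The subspaces whose projectivization meets a given irreducible variety of codimension $k$ in $\PP(E)$ form a {\it Chow hypersurface}. Transposing $x$ gives a second kind of Chow hypersurfaces.

Let $g_0,\dots,g_{k-1}$ be a regular sequence of forms on $E$, let $h$ be a form of degree $\sum\deg g_i-k$, and let $\Omega$ be the Euler form on $\PP^{k-1}$. A {\it row residue} is a rational function
\begin{equation}\label{rowres}
R(x)\ =\ \sum \Res\ \frac{h(t,tx)\,\Omega(t)}{g_0(t,tx)\,g_1(t,tx)\cdots g_{k-1}(t,tx)},
\end{equation}
where the Grothendieck residues are taken at the common zeros of $g_1(t,tx),\dots,g_{k-1}(t,tx)$ in $\PP^{k-1}$. This is a toric residue in the sense of Cox \cite{cox}. A {\it column residue} is a row residue of the transposed matrix. Finally, let $p$ and $q$ be polynomials in $x_1$, let $\nabla$ be the gradient with respect to $x_1$, and let $i_1,\dots,i_s\geq2$. The function
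\begin{equation}\label{logres}
(x_{i_1}\cdot\nabla)\cdots(x_{i_s}\cdot\nabla)\,\bigl(\,p\,\log q\,\bigr),\qquad \deg p<s,
\end{equation}
is rational, and it is a residue of $(p\log q)(x_1+t_2x_2+\cdots+t_kx_k)$, divided by a monomial in $t$, at $t_2=\cdots=t_k=0$. These functions, their transposes, and their images under the symmetry group $GL(E)$ of $J$ are the {\it logarithmic residues}.

\begin{theorem}\label{spanning}
The irreducible polar divisors of the rational solutions of Gel'fand's system are exactly the Chow hypersurfaces of the two kinds. The space of all rational solutions is spanned by row residues, column residues and logarithmic residues.
\end{theorem}

Here is an example for each theorem. First let $I$ be generated by a general operator of order $d$ in $n\geq3$ variables. The hypersurface $X$ contains a line if and only if $d\leq2n-5$ \cite[Chapter 6]{eh}. Thus all rational solutions are sums of plane waves exactly when $d\geq2n-4$. The smallest case is the Laplace operator in three variables: every rational harmonic function on $\C^3$ has its poles on isotropic planes.

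For our second example, suppose that $Z$ in Theorem \ref{criterion} is smooth. By formula (\ref{smooth}) below, $q$ divides the denominator of a rational wave with $I\neq0$ only if $Z$ is a hyperplane or a quadric of even dimension. Singular hypersurfaces behave differently. Steiner's quartic surface has normalization $\PP^2$ and rational plane sections, so a power of its equation is a denominator.

Third, take $k=l=2$. Then (\ref{gelfand}) is the wave operator on $\C^4$, and (\ref{rowres}) is the formula of Bateman and Penrose \cite{bateman,penrose} with a rational integrand. It produces, for instance, $1/\det x$. The solution
\begin{equation}\label{logexample}
(x_2\cdot\nabla)\log(x_{11}x_{12}-1)\ =\ \frac{x_{12}x_{21}+x_{11}x_{22}}{x_{11}x_{12}-1}
\end{equation}
is not a sum of row and column residues, so the logarithms in Theorem \ref{spanning} are needed.

Integral formulas for the {\it holomorphic} solutions of such systems are classical; see \cite{john,penrose} and, for complete intersections, Henkin and Polyakov \cite{hp}. The inverse Abel theorems of Henkin and Passare \cite{hpa} and of Fabre \cite{fabre} start from a given form or residue current and draw conclusions from its trace. In Theorem \ref{spanning} only the solution is given. Theorem \ref{criterion} is a short consequence of Brylinski's theory of the Fourier transform \cite{bry}, which has recently been applied to dual defective manifolds in \cite{fedorov}. Theorems \ref{main} and \ref{spanning} require more. We do not list the hypersurfaces that satisfy the numerical condition in Theorem \ref{criterion}, and we do not prove a spanning theorem for every $X$ that contains lines.

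The plan of the paper is the following. In \S 2 we prove Theorem \ref{criterion}. In \S 3 we show that $\Sigma(Y)$ contains a line unless $Y$ is a hyperplane, and we deduce Theorem \ref{main}. In \S 4 we express the residues (\ref{rowres}) as traces and we find the polar divisors for Gel'fand's system. In \S 5 we determine the polar parts and finish the proof of Theorem \ref{spanning}.

\section{Polar parts and projective duality}

In this section we translate the existence of a pole into a property of one simple $D$-module. Write $S=\C[\partial_1,\dots,\partial_n]$ and $\cO=\C[x_1,\dots,x_n]$. Let $K$ be the field of fractions of $\cO$ and let $D$ be the Weyl algebra.

Let $Y=\{q=0\}$ be an irreducible hypersurface, not necessarily a cone. The {\it polar parts} along $Y$ form the $D$-module $H_Y=K/\cO_{(q)}$. Every non-zero submodule of $H_Y$ meets $\cO[1/q]/\cO$. The latter has a unique simple submodule $L_Y$, which is regular holonomic and corresponds to $\IC_Y$ \cite[\S 8]{bk}. Hence $L_Y$ lies in every non-zero submodule of $H_Y$. Its characteristic variety $\Char L_Y\subset V\times V^*$ is the union of the conormal varieties of the characteristic strata.

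\begin{lemma}\label{necessary}
If a rational solution of (\ref{system}) has a pole along $Y$, then $\Sigma(Y)\subseteq X$.
\end{lemma}

\begin{proof}
The polar part $u\in H_Y$ of the solution is non-zero, so $L_Y\subseteq Du$. Since $Du$ is a quotient of $D/DI$, all forms in $I$ vanish on its characteristic variety.
\end{proof}

\begin{lemma}\label{lift}
Let $M\subseteq K$ be a $D$-submodule containing $\cO$. Every element of $M/\cO$ annihilated by $I$ is represented by a solution of (\ref{system}) in $M$.
\end{lemma}

\begin{proof}
As an $S$-module, $\cO$ is the injective hull of the residue field $S/\langle\partial_1,\dots,\partial_n\rangle$ \cite{northcott}. So it is a direct summand of $M$.
\end{proof}

Now let $Y$ be the cone over $Z\subset\PP(V)$. Its characteristic strata are cones. Let $\mu_0(Y)$ be the multiplicity of $\{0\}\times V^*$ in the characteristic cycle of $L_Y$.

\begin{lemma}\label{vertex}
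If $n\geq3$, then $\,\mu_0(Y)=\ib_{n-3}(Z\cap H)-\ib_{n-3}(Z)$.
\end{lemma}

\begin{proof}
Put $m=n-2=\dim Z$, and let $\ell$ be a general linear form defining $H$. The number $\mu_0(Y)$ is the dimension of the space of vanishing cycles of $\IC_Y$ for $\ell$ at the origin. Up to sign, it is the difference between the Euler characteristics of the stalk at $0$ and of the intersection cohomology of the Milnor fiber $Y\cap\{\ell=1\}\cong Z\setminus H$.

The stalk has dimension $\ib_j(Z)-\ib_{j-2}(Z)$ in each degree $j\leq m$, and it vanishes in higher degrees. Consider the Gysin sequence
$$\IH^{j-2}(Z\cap H)\to\IH^j(Z)\to\IH^j(Z\setminus H)\to\IH^{j-1}(Z\cap H)\to\IH^{j+1}(Z).$$
By the weak and hard Lefschetz theorems, $\IH^j(Z\setminus H)$ has the same dimension as the stalk for $j\neq m$. For $j=m$ its dimension is larger by $\ib_{m-1}(Z\cap H)-\ib_{m-1}(Z)$.
\end{proof}

If $Z$ is smooth of degree $d$, then $\mu_0(Y)$ is the primitive Betti number of a smooth hypersurface in $\PP^{n-2}$:
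\begin{equation}\label{smooth}
\mu_0(Y)\ =\ \frac{(d-1)^{n-1}+(-1)^{n-1}(d-1)}{d}.
\end{equation}
It vanishes only for $d=1$, or for $d=2$ and $n$ even.

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{necessary}. Assume (c). The Euler operator acts locally finitely on $L_Y$. For a regular holonomic module with this property, the Fourier transform has the same characteristic variety as the module itself, after exchanging the factors of $V\times V^*$ \cite[\S 7]{bry}, \cite[\S 3]{hk}. So the Fourier transform of $L_Y$ is supported on the cone over $\Sigma(Y)$. By (c), every element of $L_Y$ is annihilated by a power of $I$. Hence some non-zero element is annihilated by $I$, and Lemma \ref{lift} gives (b).

The conormal directions of a cone other than $\{0\}$ form a projective dual variety, which is a proper subvariety of $\PP(V^*)$. Thus $\Sigma(Y)\neq\PP(V^*)$ if and only if $\mu_0(Y)=0$. Lemma \ref{vertex} gives the last assertion.
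\end{proof}

Suppose that $q$ is not homogeneous, and let $\hat q(x_0,x)$ be its homogenization. If $f$ is a solution with a pole along $q=0$, then $f(x/x_0)$ is a solution with a pole along $\hat q=0$. If $F(x_0,x)$ is a solution with denominator $\hat q^{\,m}$, then $F(c,cx)$ is a solution with denominator $q^m$ for general $c\in\C$. So Theorem \ref{criterion} for $\hat q$ decides whether $q$ occurs.

\section{Tangent cones and lines}

This section contains the proof of Theorem \ref{main}. The idea is to degenerate a polar divisor to its tangent cones, and to use repeatedly the following remark: the conormal directions of a subvariety of codimension at least two contain a line.

Let $Y=\{q=0\}$ be an irreducible hypersurface in $V$. For $a\in Y$, let $C_aY$ be the cone defined by the lowest form of $q(a+x)$, and let $\Sigma_a(Y)\subseteq\Sigma(Y)$ be the projectivized fiber of $\Char L_Y$ over $a$. For $a=\infty$, let $C_\infty Y$ be the cone defined by the highest form of $q$, and put $\Sigma_\infty(Y)=\Sigma(Y)$.

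\begin{lemma}\label{cones}
Let $a\in Y$ or $a=\infty$, and suppose that $\Sigma_a(Y)$ contains no line. Then $\Sigma_a(Y)$ is the union of the sets $\Sigma(Y')$, where $Y'$ runs over the irreducible components of $C_aY$.
\end{lemma}

\begin{proof}
For $t\neq0$, let $F_t$ be the inverse image of $\IC_Y$ under the map $x\mapsto a+tx$, or under $x\mapsto x/t$ if $a=\infty$. The nearby cycles of this family at $t=0$ form a perverse sheaf $F_0$ supported on $C_aY$. Its characteristic cycle is the limit of those of the $F_t$ \cite{ginsburg,sabbah}. All these cycles are effective, so $\Char F_0$ is the limit of the sets $\Char F_t$.

The directions in $\Char F_0$ are exactly the points of $\Sigma_a(Y)$. Indeed, let $a\in Y$. Then $(x,\xi)\in\Char F_t$ means $(a+tx,\xi)\in\Char L_Y$. So a point $(x,\xi)$ of the limit satisfies $(a,\xi)\in\Char L_Y$, and conversely this condition puts $(0,\xi)$ in every $\Char F_t$. For $a=\infty$, the directions in each $\Char F_t$ lie in $\Sigma(Y)$, and a point $(x,\xi)$ of $\Char L_Y$ gives points $(tx,\xi)\in\Char F_t$ which tend to $(0,\xi)$.

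Since $\Sigma_a(Y)$ contains no line, each component of $\Char F_0$ is conormal to a hypersurface. That hypersurface is a component $Y'$ of $C_aY$. Hence $\Sigma_a(Y)\subseteq\bigcup\Sigma(Y')$.

For the reverse inclusion it suffices to show that each $\IC_{Y'}$ is a composition factor of $F_0$. The stalk of the lowest cohomology sheaf of $F_0$ at a point of $C_aY$ is $\IH^0$ of the Milnor fiber of the family of hypersurfaces. The family is flat, so this fiber is non-empty. The constant function $1$ therefore defines a section which vanishes nowhere on $C_aY$. On a dense open subset of $Y'$, the complex $F_0$ is a shifted local system, and we have shown that it contains the constant one.
\end{proof}

\begin{theorem}\label{line}
If the irreducible hypersurface $Y$ is not a hyperplane, then $\Sigma(Y)$ contains a line.
\end{theorem}

\begin{proof}
We assume that $\Sigma(Y)$ contains no line, and we prove by induction on $n$ that $Y$ is a hyperplane. Note that $Y$ is its own only characteristic stratum.

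Suppose first that $Y$ is the cone over a projective hypersurface $Z$ of degree $d$. There is nothing to prove for $n\leq2$, so let $n\geq3$. We have $\mu_0(Y)=0$. For $n=3$, Lemma \ref{vertex} gives $\mu_0(Y)=d-1$, and we are done. Let $n\geq4$.

Take a non-zero point $a\in Y$. By Euler's identity, $C_aY$ is invariant under translation along $\C a$. So each component $Y'$ is the inverse image of a hypersurface $Y''$ in $V/\C a$, and $\Sigma(Y'')=\Sigma(Y')$. By Lemma \ref{cones} and the induction hypothesis, $Y'$ is a hyperplane and $\Sigma_a(Y)$ is finite. It follows that the conormal variety of $Z$ is finite over $Z$. It is also birational to $Z$. Thus the Gauss map extends to a morphism $\gamma:\widetilde Z\to\PP(V^*)$ on the normalization $\nu:\widetilde Z\to Z$.

The map $\nu$ is an immersion outside a subset of codimension two. Otherwise $Z$ has a singular branch along a divisor $T$. A transversal plane section at a general point of $T$ is then a curve whose multiplicity $e$ exceeds its number of branches $b$. The cone over $T$ would be a characteristic stratum, with multiplicity $e-b$.

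Let $z\in\widetilde Z$. Choose a point $o\in\PP(V)$ which lies neither on $Z$ nor on the hyperplane $\gamma(z)$. Projection from $o$ is a finite map $\widetilde Z\to\PP^{n-2}$. Near $z$, it is \'etale wherever $\widetilde Z$ is smooth and $\nu$ is an immersion, because the tangent hyperplane at such a point is given by $\gamma$ and misses $o$. By purity of the branch locus \cite[X.3.1]{sga1}, it is \'etale at $z$. Hence $\widetilde Z$ is smooth and $\nu$ is unramified.

Fulton and Hansen \cite{fh} proved that an unramified map from an irreducible projective variety of dimension $m$ to $\PP^r$ is a closed embedding if $2m>r$. This applies since $n\geq4$, so $Z$ is smooth. Now (\ref{smooth}) gives $d\leq2$. If $d=2$, then $\Sigma(Y)$ contains the dual quadric, which has dimension at least two and contains lines. Therefore $d=1$.

Finally, let $Y$ be arbitrary. By Lemma \ref{cones} for $a=\infty$ and the case of cones, all components of $C_\infty Y$ are hyperplanes and $\Sigma(Y)$ is finite. So the Gauss map of $Y$ is constant, and $Y$ is a hyperplane.
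\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ contains the line through $\xi$ and $\eta$. Then every function of $\xi\cdot x$ and $\eta\cdot x$ solves (\ref{system}). The solution $1/(\xi\cdot x-(\eta\cdot x)^2)$ has a pole along an irreducible quadric, so it is not a sum of plane waves.

Suppose that $X$ contains no line, and let $f$ be a rational solution. By Lemma \ref{necessary} and Theorem \ref{line}, the poles of $f$ are distinct hyperplanes $\{\ell_1=0\},\dots,\{\ell_r=0\}$. Put
$$M\ =\ \cO[1/\ell_1\cdots\ell_r]\qquad\hbox{and}\qquad M'\ =\ \cO[1/\ell_1]+\cdots+\cO[1/\ell_r].$$
The holonomic module $M/M'$ is supported in codimension at least two. So the characteristic directions of any non-zero submodule contain a line. Those of the submodule generated by $f$ lie in $X$. Hence $f\in M'$.

Now $M'/\cO$ is the direct sum of the modules $\cO[1/\ell_j]/\cO$, and $I$ annihilates each component of $f$. By Lemma \ref{lift}, these components are represented by plane waves $f_j$. The remainder $f-\sum f_j$ is a polynomial solution.
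\end{proof}

\section{Residues and Chow forms}

We now turn to Gel'fand's system. In this section we set up the residue transform and we prove the first assertion of Theorem \ref{spanning}.

The subspaces $\Lambda_x$ form an affine chart in the Grassmannian $G$ of $k$-dimensional subspaces of $E$. Let $\cL=\cO_G(-1)$ be the determinant of the tautological bundle. We regard a function of $x$ as a section of $\cL$ on this chart. Whether a section is annihilated by $J$ does not depend on the basis of $E$ which defines the chart \cite{gel}. This is the $GL(E)$-symmetry used in the Introduction. Passing from $\Lambda$ to its annihilator $\Lambda^\perp\subset E^*$ exchanges rows and columns, and it preserves $\cL$ and $J$. A star will mark the objects obtained by this exchange.

The cotangent space of $G$ at $\Lambda$ is $\Lambda\otimes\Lambda^\perp$, and the symbols of the operators (\ref{gelfand}) cut out the tensors of rank at most one. In the chart, $t\otimes\eta$ is the covector $y\mapsto t\,y\,\eta^T$ on $k\times l$-matrices $y$. For an irreducible variety $Z\subset\PP(E)$ of codimension at least $k$, we write
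$$\Ch(Z)\ =\ \{\,\Lambda\in G\ :\ \PP(\Lambda)\cap Z\neq\emptyset\,\}.$$

The cohomology of a line bundle on a smooth variety is computed by its {\it Cousin complex} \cite[Chapter IV]{rd}. The $c$-th term is $C^c=\bigoplus H_Z$, where $Z$ runs over the irreducible subvarieties of codimension $c$ and $H_Z$ is the $c$-th local cohomology at the generic point of $Z$. Thus $C^0$ consists of the rational sections, and the differential $d:C^0\to C^1$ lists their polar parts. An element of $H_Z$ has {\it order} at most $m$ if the $(m+1)$-st power of the ideal of $Z$ annihilates it. Its {\it symbol} is then a form of degree $m$ on the conormal spaces of $Z$, with values in a line bundle, which depends rationally on the point of $Z$. Every such form is a symbol.

Let $F=\{(z,\Lambda):z\in\PP(\Lambda)\}$, with projections $\alpha:F\to\PP(E)$ and $\beta:F\to G$. Both are smooth, and $\alpha^*\cO(-k)=\omega_{F/G}\otimes\beta^*\cL$. Inverse image by $\alpha$ followed by Grothendieck's trace for $\beta$ gives maps
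\begin{equation}\label{transform}
\Phi\ :\ C^{c+k-1}(\PP(E),\cO(-k))\ \longrightarrow\ C^c(G,\cL).
\end{equation}
Since $\beta$ is proper, the trace is a morphism of complexes \cite[VII.2.1]{rd}. With suitable signs we thus have $d\Phi=\Phi d$.

\begin{lemma}\label{image}
The space $\Phi(C^{k-1})$ is spanned by the row residues. These, and the logarithmic residues, are annihilated by $J$.
\end{lemma}

\begin{proof}
The generalized fraction with numerator $h/g_0$ and denominators $g_1,\dots,g_{k-1}$ is an element of $C^{k-1}$, and its trace is the sum of local residues (\ref{rowres}). Conversely, let $Z$ have codimension $k-1$. Any element of $H_Z$ is a generalized fraction whose denominators $g_1,\dots,g_{k-1}$ are a regular sequence of forms vanishing on $Z$. The homogeneous total ring of fractions of $\C[E]/\langle g_1,\dots,g_{k-1}\rangle$ is the product of its homogeneous localizations at the minimal primes. So there is a fraction $h/g_0$ in this ring which equals the given numerator at $Z$ and is zero at the other components.

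Locally, each of our residues is a contour integral in $t$ of a function of $(t,v)$ evaluated at $v=tx$. On such a function $\partial_{ij}$ acts as $t_i\,\partial/\partial v_j$, so the operators (\ref{gelfand}) annihilate it.
\end{proof}

Let $Z\subset\PP(E)$ be irreducible of codimension $c+k-1$, where $c\geq1$. Let $T_z\subset E$ be the affine tangent space at a smooth point $z$ of $Z$. We identify the conormal space $N_z^*$ with $T_z^\perp$, and we set
$$Z^\circ\ =\ \{\,(z,\Lambda)\in F\ :\ z\ \hbox{is a smooth point of}\ Z,\ \ \Lambda\cap T_z=z\,\}.$$

\begin{lemma}\label{symbol}
The variety $\Ch(Z)$ has codimension $c$ and determines $Z$. The map $\beta:Z^\circ\to G$ is an immersion which is birational onto $\Ch(Z)$, and its conormal space at $(z,\Lambda)$ is $z\otimes(\Lambda+T_z)^\perp$.

The transform $\Phi$ maps $H_Z$ injectively into $H_{\Ch(Z)}$ and preserves orders. Under an isomorphism of line bundles on $Z^\circ$, the symbol of $\Phi(e)$ at $(z,\Lambda)$ is the restriction of the symbol of $e$ from $N_z^*$ to $(\Lambda+T_z)^\perp$.
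\end{lemma}

\begin{proof}
Project from a point $z\in\PP(E)$ to $\PP^{k+l-2}$. A general $\Lambda$ through $z$ becomes a general $\PP^{k-2}$, while the image of $Z$ has dimension at most $l-1$. So $\PP(\Lambda)$ misses $Z$ if $z\notin Z$. If $z$ is a smooth point of $Z$, then $\PP(\Lambda)$ meets $Z$ and $\PP(T_z)$ only at $z$. A tangent vector $y\in{\rm Hom}(\Lambda,E/\Lambda)$ comes from $Z^\circ$ exactly when $y(z)\subset(\Lambda+T_z)/\Lambda$. This proves the first part.

Near a point of $Z^\circ$, choose coordinates $(\phi,\psi)$ on $G$ such that the corresponding branch of $\Ch(Z)$ is $\phi_1=\cdots=\phi_c=0$. Choose coordinates $w_1,\dots,w_{k-1}$ along the fibers of $\beta$ which vanish on $Z^\circ$. If $e$ has order $m$, then
$$\alpha^*e\ =\sum_{|\mu|+|\nu|\leq m}e_{\mu\nu}(\psi)\left[\frac{dw}{w^{\mu+\mathbf 1}\phi^{\nu+\mathbf 1}}\right]\qquad\hbox{and}\qquad\Phi(e)\ =\sum_{|\nu|\leq m}e_{0\nu}(\psi)\left[\frac1{\phi^{\nu+\mathbf 1}}\right].$$
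So the symbol is restricted to the span of $d\phi_1,\dots,d\phi_c$, as claimed. As $\Lambda$ varies, the spaces $(\Lambda+T_z)^\perp$ cover $N^*_z$. Hence a non-zero symbol has a non-zero restriction.
\end{proof}

Let $Z$ have codimension $k$. Every $e\in H_Z$ is the $Z$-component of $db$ for some $b\in C^{k-1}$, since the Cousin complex of a regular local ring is exact in positive degrees. Then $\Phi(e)$ is the polar part of $\Phi(b)$ along $\Ch(Z)$. Two consequences follow. All elements of $\Phi(H_Z)$ are annihilated by $J$, and every Chow hypersurface is a pole of some residue. Here is the converse.

\begin{proposition}\label{chow}
Let $Y\subset G$ be an irreducible hypersurface. If $J$ annihilates a non-zero polar part $u\in H_Y$, then $Y$ is a Chow hypersurface of one of the two kinds.
\end{proposition}

\begin{proof}
We work in a chart which meets $Y$. The highest pole of $Pu$, for $P$ as in (\ref{gelfand}), shows that the conormal directions of $Y$ have rank one. Fix a general point $x^0\in Y$. After linear changes of rows and columns, the conormal direction at $x^0$ is $dx_{11}$. Near $x^0$ we can define $Y$ by $\phi=0$, where $\phi-x_{11}$ does not involve $x_{11}$. We denote derivatives of $\phi$ by subscripts. The gradient of $\phi$ is independent of $x_{11}$, so it has rank one also off $Y$:
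\begin{equation}\label{eikonal}
\phi_{ij}\ =\ \phi_{i1}\,\phi_{1j}.
\end{equation}
Write $u=a/\phi^{m+1}+\cdots$, where the dots are poles of lower order. The restriction of $a$ to $Y$ is a rational function, which is regular and non-zero at $x^0$. For $i,j\geq2$, the coefficient of $\phi^{-m-2}$ in $(\partial_{11}\partial_{ij}-\partial_{1j}\partial_{i1})u$ gives the transport equation
\begin{equation}\label{transport}
\bigl(\partial_{ij}+\phi_{ij}\partial_{11}-\phi_{i1}\partial_{1j}-\phi_{1j}\partial_{i1}\bigr)\,a\ =\ \phi_{1j,i1}\,a\qquad\hbox{on}\ Y.
\end{equation}

Consider the line through $x^0$ on which only $x_{22}$ varies, with parameter $s$. Differentiating $\phi_{22}=\phi_{21}\phi_{12}$ gives a homogeneous linear differential equation for $(\phi_{12},\phi_{21})$ on this line. So both functions vanish on it, and the line lies in $Y$. Put $A=\phi_{12,12}$, $B=\phi_{21,21}$ and $C=\phi_{12,21}$. A second differentiation, together with (\ref{transport}), gives
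$$A'=2AC,\qquad B'=2BC,\qquad C'=AB+C^2,\qquad a'=Ca.$$
The function $w=a^{-2}$ therefore satisfies $w'=-2Cw$ and $w''=2(C^2-AB)w$, and the derivative of $(C^2-AB)w$ is zero. Hence
$$a(s)^{-2}\ =\ a(0)^{-2}\bigl(\,(1-C(0)s)^2-A(0)B(0)s^2\,\bigr).$$
Since $a(s)$ is rational, the right side is a square. This forces $A(0)B(0)=0$.

We may change rows $2,\dots,k$ and columns $2,\dots,l$ arbitrarily in this argument. So one of the two matrices $(\phi_{i1,i'1})_{i,i'\geq2}$ and $(\phi_{1j,1j'})_{j,j'\geq2}$ is zero at $x^0$. By symmetry we assume that it is the first. By (\ref{eikonal}), also $\phi_{i1,i'j}(x^0)=0$ for $i,i',j\geq2$.

Write the conormal direction at $x\in Y$ as $t(x)\otimes\eta(x)$, so that $t=(1:\phi_{21}:\cdots:\phi_{k1})$. We have shown that the derivative of $t$ vanishes in all directions $y$ with $t(x)\,y=0$. Since $Y$ is irreducible, we may assume that this alternative holds at every general point. The directions $y$ are tangent to $Y$ and depend only on $t(x)$. Thus $Y$ contains the affine space $\{x+y:t(x)y=0\}$, and $t$ is constant on it.

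This affine space has dimension $(k-1)l$. It consists of the subspaces in the chart which contain the point $z(x)=(t(x):t(x)x)$. So the closure $Z$ of the image of the map $z$ has dimension at most $l-1$. Since $Y\subseteq\Ch(Z)$, we conclude that $\dim Z=l-1$ and $Y=\Ch(Z)$.
\end{proof}

Hypersurfaces with conormal directions of rank one are the coisotropic hypersurfaces of \cite[Chapter 4]{gkz}. They include Hurwitz forms as well as Chow forms. It is the rationality of $a$ which singles out the latter. For $k=l=2$, the equation $AB=0$ is a complex form of the shear-free condition of twistor theory.

\section{The polar parts and the spanning theorem}

In this section we match the polar parts of a rational solution by those of residues, and we then show that the matching can be done globally.

Fix an irreducible $Z\subset\PP(E)$ of codimension $k$, put $Y=\Ch(Z)$, and let $u\in H_Y$ be annihilated by $J$. For $(z,\Lambda)\in Z^\circ$, the sum $\Lambda+T_z$ is a hyperplane $\eta(z,\Lambda)$ in $E$. We obtain a smooth surjection
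$$\pi\ :\ Z^\circ\ \longrightarrow\ \PP(N^*),\qquad(z,\Lambda)\ \mapsto\ (z,\eta)$$
onto the projectivized conormal bundle of the smooth locus of $Z$. Its fibers are affine spaces. Their tangent spaces consist of the matrices $y$ with $ty=0$ and $y\eta^T=0$, so they are spanned by the vector fields on the left side of (\ref{transport}).

Near each point of $Z^\circ$, the map $\beta$ embeds $Z^\circ$ as a smooth branch $\{\phi=0\}$ of $Y$. We can expand $u$ in powers of $1/\phi$, with meromorphic coefficients on this branch. The following lemma confines their poles.

\begin{lemma}\label{horizontal}
Let $T\subset Z^\circ$ be an irreducible divisor which dominates $Z$. If a coefficient of $u$ has a pole along $T$, then the hyperplane $\eta(z,\Lambda)$ contains $Z$ for all $(z,\Lambda)\in T$.
\end{lemma}

\begin{proof}
Near a general point of $T$, the image $W=\beta(T)$ is a smooth divisor in the branch. Reducing $u$ modulo polar parts with holomorphic coefficients, we get a non-zero section of $\mathcal H^2_W(\cL)$ which is annihilated by $J$. The $D$-module which it generates has the conormal bundle of $W$ as its characteristic variety. So the two-dimensional conormal spaces of $W$ consist of tensors of rank at most one. They contain $z\otimes\eta$. Hence either all their elements have the factor $z$, or all have the factor $\eta$.

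In the first case $T$ is tangent to the fibers of $\alpha:Z^\circ\to Z$. This is impossible for a divisor which dominates $Z$. So the conormal spaces are $U\otimes\eta$, with $\dim U=2$.

We compute in a chart. All matrices $y$ with $y\eta^T=0$ are tangent to $W$. For a local section $p$ of $U$, the $1$-form $p\,dx\,\eta^T$ vanishes on $W$. Evaluating its exterior derivative on two such matrices $y,y'$, we find
$$p\,y'\,(\partial_y\eta)^T\ =\ p\,y\,(\partial_{y'}\eta)^T.$$
If $py=0$, it follows that $\partial_y\eta$ is a multiple of $\eta$. Since $\dim U=2$, the matrices $y$ of this sort, for two independent choices of $p$, span the space $\{y:y\eta^T=0\}$. So the direction of $\eta$ is constant along this space. As in the proof of Proposition \ref{chow}, $W$ contains an open part of the affine space $\{x+y:y\eta^T=0\}$.

Consequently, every $k$-dimensional subspace of the hyperplane $\eta$ lies in $Y$, and so meets $Z$. Then the intersection of $Z$ with $\eta$ has dimension at least $l-1=\dim Z$. Thus $\eta$ contains $Z$.
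\end{proof}

We call $Z$ {\it flat} if it lies in an $l$-dimensional linear subspace of $\PP(E)$. If $Z$ is itself linear, then $Y=\Ch^*(Z^\perp)$ is a Chow hypersurface of both kinds.

\begin{proposition}\label{parts}
Let $u\in H_Y$ be annihilated by $J$.
\begin{itemize}
\item[(1)] If $Z$ is not flat, then $u\in\Phi(H_Z)$.
\item[(2)] If $Z$ is flat but not linear, then $u$ is congruent modulo $\Phi(H_Z)$ to the polar part of a sum of logarithmic residues. This sum has no other pole on $G$, except possibly along the Chow hypersurface of a linear space.
\item[(3)] If $Z$ is linear, then $u\in\Phi(H_Z)+\Phi^*(H_{Z^\perp})$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $u$ have order $m$. Choose $e_0\in H_Z$ of order $m$, with symbol $\sigma_0$. The leading coefficients of $u$ and $\Phi(e_0)$ both satisfy (\ref{transport}). So their ratio is constant on the fibers of $\pi$. By Lemma \ref{symbol}, the symbol of $u$ is then the inverse image of a rational function $\sigma$ on $N^*$ which is homogeneous of degree $m$ on each $N_z^*$.

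The linear forms vanishing on $Z$ span a space of dimension at most $k-2$, which has codimension at least two in $N^*_z$. By Lemma \ref{horizontal}, $\sigma$ has no poles on $N_z^*$ for general $z$. So it is a polynomial there, and it is the symbol of some $e\in H_Z$. The difference $u-\Phi(e)$ is annihilated by $J$ and has smaller order. We conclude by induction.

\smallskip

(2) Choose the basis of $E$ so that $Z$ is a hypersurface in the subspace $\Pi=\{t_2=\cdots=t_k=0\}$. In the corresponding chart, $Y$ is defined by an irreducible polynomial $q(x_1)$. A hyperplane containing $Z$ contains $\Pi$, so it cannot contain any $\Lambda_x$. By Lemma \ref{horizontal}, the coefficients of $u$ are polynomials in $x_2,\dots,x_k$. That is,
$$u\ \in\ H_0\otimes\C[x_2,\dots,x_k],\qquad\hbox{where}\quad H_0=\C(x_1)/\C[x_1]_{(q)}.$$
The operators (\ref{gelfand}) are homogeneous in $x_2,\dots,x_k$, so we may assume that $u$ is homogeneous of degree $s$ in these variables. Fix $i_1,\dots,i_s\geq2$. By (\ref{gelfand}), the tensor
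$$\Theta_{j_1\cdots j_s}\ =\ \partial_{i_1j_1}\cdots\partial_{i_sj_s}u\ \in\ H_0$$
is symmetric, and so is its gradient $\nabla\Theta$.

We claim that every such tensor equals $\nabla^s(\gamma+p\log q)$ modulo regular tensors, where $\gamma$ is a rational function of $x_1$ and $p$ is a polynomial of degree less than $s$. This is clear for $s=0$. Differentiation transversal to $q=0$ is injective on $H_0$, and its cokernel is the function field of this hypersurface. Hence the de Rham cohomology of $H_0$ is zero in degree $0$ and is spanned by $dq/q$ in degree $1$. For $s\geq1$ we can therefore write
$$\Theta_{j_1j_2\cdots j_s}\ =\ \partial_{1j_1}\Theta'_{j_2\cdots j_s}\ +\ c_{j_2\cdots j_s}\,\partial_{1j_1}\log q$$
with $\Theta'$ over $H_0$ and $c$ constant. These two tensors are unique, hence symmetric. Let $p_0$ be the form of degree $s-1$ with $\nabla^{s-1}p_0=c$. Then $\nabla^{s-1}(p_0\log q)=c\log q+\rho$, where $\rho$ is rational. So $\Theta-\nabla^s(p_0\log q)=\nabla(\Theta'-\rho)$, and the claim follows by applying induction to $\Theta'-\rho$.

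By Taylor's formula, $u$ is a sum of polar parts of functions
$$(x_{i_1}\cdot\nabla)\cdots(x_{i_s}\cdot\nabla)\,(\gamma+p\log q).$$
The term with $\gamma$ is a constant multiple of the residue at $t=0$ of $\gamma(x_1+t_2x_2+\cdots+t_kx_k)$ divided by a monomial in $t$. So it lies in $\Phi(H_\Pi)$, and its polar part along $Y$ lies in $\Phi(H_Z)$. The term with $p$ is a logarithmic residue (\ref{logres}). In our chart it has no pole other than $Y$, and the complement of the chart is the Chow hypersurface of a linear space.

\smallskip

(3) We may assume that $Y=\{x_{11}=0\}$. Write $u=\sum_{r=0}^m a_r\,\partial_{11}^r(1/x_{11})$, where the $a_r$ are rational functions of the other variables, and put $a_{-1}=a_{m+1}=0$. For $i,j\geq2$, the equations (\ref{gelfand}) give
$$\partial_{ij}\,a_{r-1}\ =\ \partial_{1j}\,\partial_{i1}\,a_r\qquad(0\leq r\leq m+1).$$
So $a_m$ depends only on $y=(x_{12},\dots,x_{1l})$ and $y'=(x_{21},\dots,x_{k1})$, and any product of $m+1$ operators $\partial_{1j}\partial_{i1}$ annihilates it. Thus the derivatives of $a_m$ of order $m+1$ in $y$ are polynomials of degree at most $m$ in $y'$. Subtract from $a_m$ its Taylor polynomial of degree $m$ in $y'$ at a general point. The remainder is a polynomial of degree at most $m$ in $y$.

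Hence $a_m$ is a sum of terms $g(y)\,(y')^\nu$ and $g(y')\,y^\nu$, with $g$ rational and $|\nu|\leq m$. A term of the first sort is, up to a non-zero constant, the leading coefficient along $Y$ of the row residue
$$(x_2\cdot\nabla)^{\nu_2}\cdots(x_k\cdot\nabla)^{\nu_k}\,\frac{g(y)}{x_{11}^{\,m+1-|\nu|}},$$
which has a pole of order $m+1$. The second sort comes in the same way from column residues. We subtract these polar parts from $u$ and use induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spanning}]
The first assertion was proved in \S 4. Let $f$ be a rational solution, regarded as a rational section of $\cL$ on $G$. By Proposition \ref{chow}, its poles are Chow hypersurfaces. We apply Proposition \ref{parts} and its transpose to each of them, starting with those in case (2). After subtracting logarithmic residues from $f$, we obtain
$$df\ =\ \Phi(e)+\Phi^*(e^*),$$
where $e\in C^k(\PP(E),\cO(-k))$ and $e^*\in C^l(\PP(E^*),\cO(-l))$. Applying $d$ again gives $\Phi(de)+\Phi^*(de^*)=0$ in $C^2(G,\cL)$.

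By Lemma \ref{symbol}, the first summand is supported on subvarieties whose general conormal spaces have the form $z\otimes U$, with $\dim U=2$. The second is supported on subvarieties whose general conormal spaces have the form $U\otimes\eta$. No two-dimensional space has both forms. So each summand vanishes. The injectivity in Lemma \ref{symbol} now shows that $de=0$ and $de^*=0$.

We have $H^k(\PP(E),\cO(-k))=0$, because $0<k<k+l-1$. Thus $e=db$ for some $b\in C^{k-1}$, and likewise $e^*=db^*$. The section $f-\Phi(b)-\Phi^*(b^*)$ of $\cL$ has no poles. Since $\cL=\cO_G(-1)$ has no non-zero global sections, $f=\Phi(b)+\Phi^*(b^*)$. By Lemma \ref{image}, this is a sum of row and column residues.
\end{proof}

We close by justifying the claim made about (\ref{logexample}). Its pole is $Y=\{x_{11}x_{12}=1\}=\Ch(Z)$, where $Z$ is a conic. A Chow hypersurface of the second kind contains a line through each general point along which only the first row varies. The hypersurface $Y$ contains no such line, so no column residue has a pole along it. By Lemma \ref{symbol}, a combination of row residues with a simple pole along $Y$ has a leading coefficient which depends only on $x_1$. The leading coefficient of (\ref{logexample}) depends on $x_2$.

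\begin{thebibliography}{99}

\bibitem{ahs} R.~Ait El Manssour, M.~H\"ark\"onen and B.~Sturmfels, Linear PDE with constant coefficients, arXiv:2104.10146.

\bibitem{bateman} H.~Bateman, The solution of partial differential equations by means of definite integrals, {\it Proc. London Math. Soc.} (2) {\bf 1} (1904), 451--458.

\bibitem{bry} J.-L.~Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, {\it Ast\'erisque} {\bf 140--141} (1986), 3--134.

\bibitem{bk} J.-L.~Brylinski and M.~Kashiwara, Kazhdan--Lusztig conjecture and holonomic systems, {\it Invent. Math.} {\bf 64} (1981), 387--410.

\bibitem{rhf} E.~Cattani, A.~Dickenstein and B.~Sturmfels, Rational hypergeometric functions, {\it Compositio Math.} {\bf 128} (2001), 217--240.

\bibitem{cds} E.~Cattani, A.~Dickenstein and B.~Sturmfels, Binomial residues, {\it Ann. Inst. Fourier} {\bf 52} (2002), 687--708.

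\bibitem{cox} D.~Cox, Toric residues, {\it Ark. Mat.} {\bf 34} (1996), 73--96.

\bibitem{eh} D.~Eisenbud and J.~Harris, {\it 3264 and All That}, Cambridge University Press, 2016.

\bibitem{fabre} B.~Fabre, On the Abel--Radon transform of locally residual currents, arXiv:1002.4211.

\bibitem{fedorov} T.~Fedorov, On smooth projective varieties with positive duality defect, arXiv:2611.34498.

\bibitem{fh} W.~Fulton and J.~Hansen, A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings, {\it Ann. of Math.} {\bf 110} (1979), 159--166.

\bibitem{gel} I.~M.~Gel'fand, General theory of hypergeometric functions, {\it Soviet Math. Dokl.} {\bf 33} (1986), 573--577.

\bibitem{gkz} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky, {\it Discriminants, Resultants and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{ginsburg} V.~Ginsburg, Characteristic varieties and vanishing cycles, {\it Invent. Math.} {\bf 84} (1986), 327--402.

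\bibitem{sga1} A.~Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{rd} R.~Hartshorne, {\it Residues and Duality}, Lecture Notes in Math. {\bf 20}, Springer, 1966.

\bibitem{hpa} G.~Henkin and M.~Passare, Abelian differentials on singular varieties and variations on a theorem of Lie--Griffiths, {\it Invent. Math.} {\bf 135} (1999), 297--328.

\bibitem{hp} G.~Henkin and P.~Polyakov, Inversion formulas for complex Radon transform on projective varieties and boundary value problems for systems of linear PDE, arXiv:1106.2795.

\bibitem{hk} R.~Hotta and M.~Kashiwara, The invariant holonomic system on a semisimple Lie algebra, {\it Invent. Math.} {\bf 75} (1984), 327--358.

\bibitem{john} F.~John, The ultrahyperbolic differential equation with four independent variables, {\it Duke Math. J.} {\bf 4} (1938), 300--322.

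\bibitem{northcott} D.~G.~Northcott, Injective envelopes and inverse polynomials, {\it J. London Math. Soc.} (2) {\bf 8} (1974), 290--296.

\bibitem{penrose} R.~Penrose, Solutions of the zero-rest-mass equations, {\it J. Math. Phys.} {\bf 10} (1969), 38--39.

\bibitem{sabbah} C.~Sabbah, Quelques remarques sur la g\'eom\'etrie des espaces conormaux, {\it Ast\'erisque} {\bf 130} (1985), 161--192.

\end{thebibliography}

\end{document}
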